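\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\def\P{{\mathbb{P}}}
\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}
\def\A{{\mathbb{A}}}
\def\E{{\mathbb{E}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\toP}{\overset{\P}{\to}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Kinetic-type equations: a Tauberian proof]{Kinetic-type equations in the boundary case:\\ a short Tauberian proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Biggins martingale, derivative martingale, kinetic equation, Seneta--Heyde norming, smoothing transform, Tauberian theorem}
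\subjclass[2020]{60F05, 60J80, 82C40}

\begin{abstract}
For the equation $\partial\phi/\partial t+\phi=\widehat Q\phi$ driven by a smoothing transform $\widehat Q$, Bogus, Buraczewski and Marynych found the self-similar asymptotics in the boundary case, where the stability index of the initial law minimizes the spectral function. They deduced it from deep theorems on branching random walks. We give a short self-contained proof under the same hypotheses. A single maximal inequality shows that the Laplace transform in time of the Biggins martingale is asymptotically proportional to the limit of the derivative martingale, and a Tauberian argument inverts the transform. No change of measure and no estimate for random walks is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a positive integer $N$ and a random vector $\A=(A_1,\ldots,A_N)$ with a.s.~positive entries. This note concerns the long-time behavior of characteristic functions $\phi(t,\cdot)$, $t\geq0$, that evolve according to
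\begin{equation}\label{eq:cauchy}
\frac{\partial}{\partial t}\phi(t,\xi)+\phi(t,\xi)=\E\prod_{j=1}^N\phi(t,A_j\xi),\quad t>0,\qquad \phi(0,\xi)=\phi_0(\xi),\quad\xi\in\R.
\end{equation}
The right-hand side is the smoothing transform $\widehat Q$ applied to $\phi(t,\cdot)$, and $\phi_0$ is the characteristic function of a real random variable $X_0$. Such equations descend from Kac's model of a gas \cite{Kac}. Applications to inelastic collisions and to the distribution of wealth are reviewed in \cite{BL,BKM}.

The initial law is required to satisfy, for some $\gamma\in(0,2]$, the corresponding hypothesis in the following list, where all limits are taken as $x\to+\infty$.
\begin{itemize}
\item[$(H_1)$] Either (a) $X_0$ has a finite mean $m_0$, or (b) $x\P\{X_0>x\}$ and $x\P\{X_0\leq-x\}$ have a common limit $c_0^+\in(0,\infty)$, and $\E X_0{\bf 1}_{\{|X_0|\leq x\}}\to m_0\in\R$.
\item[$(H_2)$] $X_0$ is centered with variance $\sigma_0^2\in(0,\infty)$.
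\item[$(H_\gamma)$] For $\gamma\neq1,2$: $x^\gamma\P\{X_0>x\}\to c_0^+$ and $x^\gamma\P\{X_0\leq-x\}\to c_0^-$ with $0<c_0^++c_0^-<\infty$, and $X_0$ is centered if $\gamma>1$.
\end{itemize}
The attracting law has the characteristic function
$$
\widehat g_\gamma(\xi):=
\begin{cases}
e^{im_0\xi}&\text{under $(H_1)$(a)},\\
e^{im_0\xi-\pi c_0^+|\xi|}&\text{under $(H_1)$(b)},\\
e^{-\sigma_0^2\xi^2/2}&\text{under $(H_2)$},\\
e^{-k_0|\xi|^\gamma(1-i\eta_0\tan(\pi\gamma/2)\operatorname{sign}\xi)}&\text{under $(H_\gamma)$, $\gamma\neq1,2$},
\end{cases}
$$
with $k_0:=\frac{\pi(c_0^++c_0^-)}{2\Gamma(\gamma)\sin(\pi\gamma/2)}$ and $\eta_0:=\frac{c_0^+-c_0^-}{c_0^++c_0^-}$. We use $(H_\gamma)$ only through its classical consequence
\begin{equation}\label{eq:expansion}
\phi_0(\xi)=\widehat g_\gamma(\xi)+o(|\xi|^\gamma),\quad\xi\to0.
\end{equation}
Under $(H_1)$(a) and $(H_2)$ this is Taylor's formula. For the other cases see \cite[Theorem 2.6.5]{IL} and, when $\gamma=1$, \cite{AD}.

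The assumption on $\A$ is expressed in terms of
$$
\Phi(s):=\E\sum_{j=1}^NA_j^s-1,\qquad s_\infty:=\sup\{s\geq0:\Phi(s)<\infty\},\qquad\mu(s):=\frac{\Phi(s)}{s}.
$$
There are three regimes, according to the position of $\gamma$ relative to the minimizer of the spectral function $\mu$. To the left of the minimizer, Bassetti and Ladelli \cite{BL} obtained a nondegenerate limit for $\phi(t,e^{-\mu(\gamma)t}\xi)$. The region to the right was treated by Buraczewski, Kolesko and Meiners \cite{BKM}. The minimizer itself, known as the boundary case, is covered by the following theorem of Bogus, Buraczewski and Marynych \cite{BBM}. Our aim is to give it a simpler proof.

\begin{thm}[\cite{BBM}]\label{thm:main}
Let $(H_\gamma)$ hold for some $\gamma\in(0,2]$. Suppose that $\gamma<s_\infty$ and that $\gamma$ is the unique minimizer of $\mu$ on $(0,s_\infty)$. Then the unique solution $\phi$ of \eqref{eq:cauchy} satisfies
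$$
\lim_{t\to\infty}\phi\big(t,t^{\frac1{2\gamma}}e^{-\mu(\gamma)t}\xi\big)=w_\infty(\xi):=\E\,\widehat g_\gamma\big(\xi c_\gamma D_\infty^{1/\gamma}\big),\quad\xi\in\R,
$$
and $w_\infty$ is the characteristic function of a probability measure $\rho_\infty$. Here $c_\gamma:=\big(\frac{2}{\pi\gamma^2\Phi''(\gamma)}\big)^{\frac1{2\gamma}}$, and $D_\infty$ is the a.s.~limit of the derivative martingale defined in \eqref{eq:WD}. This limit is a.s.~positive and
\begin{equation}\label{eq:fixed}
D_\infty\overset{d}{=}\mathcal U^{\Phi(\gamma)}\sum_{j=1}^NA_j^\gamma D_\infty^{(j)},
\end{equation}
where $\mathcal U$ is uniform on $(0,1)$, each $D_\infty^{(j)}$ is distributed as $D_\infty$, and $\mathcal U,\A,D_\infty^{(1)},\ldots,D_\infty^{(N)}$ are independent.
\end{thm}

The difficulty is to show that the Biggins martingale $W_t$ of an associated branching random walk behaves like a constant times $t^{-1/2}D_\infty$, with no single particle contributing noticeably. In \cite{BBM} this is transferred to continuous time from three results in discrete time: the Seneta--Heyde norming of A\"id\'ekon and Shi \cite{AS}, the convergence of the derivative martingale to a positive limit \cite{BK04,Aid}, and the asymptotics of the minimal position \cite{HS}. The simplest proof of the first result known to us is due to Boutaud and Maillard \cite{BM}. It takes the convergence of the derivative martingale as given, and it uses the spinal decomposition, Kozlov's persistence estimates, limit theorems for conditioned random walks and the potential kernel of a killed walk. Kyprianou and Madaule \cite{KM} gave an $L^p$ proof under moment assumptions close to ours, again with a spine and with ballot-type estimates. Short proofs in the Gaussian setting of multiplicative chaos were found by Lacoin \cite{Lac}.

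We use none of these results. Instead of estimating $W_t$ at a fixed time, we observe that its normalized Laplace transform in $t$ is the terminal value of an explicit martingale $M^\theta$, and that $M^\theta$ turns into the derivative martingale as $\theta\downarrow0$. It then suffices to interchange the limits $t\to\infty$ and $\theta\downarrow0$. One maximal inequality, Lemma \ref{lem:max}, justifies this, and it also yields the existence and positivity of $D_\infty$. The factor $\sqrt t$ and the constant $c_\gamma$ come from Taylor's formula for $\Phi$ at $\gamma$ and from $\Gamma(1/2)=\sqrt\pi$. Besides \eqref{eq:expansion}, we need only textbook martingale theory and the Weierstrass approximation theorem. The hypothesis $\gamma<s_\infty$ of the theorem is essential to the method, and we do not recover the weaker moment conditions under which \cite{AS,BM} treat branching random walks.

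Section \ref{sec:rep} sets up the particle system. Section \ref{sec:mart} contains the new argument, and Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}. Its hypotheses are in force throughout.

\section{Probabilistic representation and basic martingales}\label{sec:rep}

The material of this section is known. The representation is that of \cite{BBM}, which refines \cite{BL}, and we verify it by conditioning on the first split, as in \cite{BKM}.

\subsection{The branching random walk}
Start with one particle at the origin. Independently of the others, each particle waits for a standard exponential time and then splits: a particle at $z$ is replaced by particles at $z+\log A_1,\ldots,z+\log A_N$, with a fresh copy of $\A$. The number $\cY_t$ of particles at time $t$ is a Yule process, so it is finite. Write $z_{1,t},\ldots,z_{\cY_t,t}$ for their positions and $(\cF_t)_{t\geq0}$ for the usual augmentation of the natural filtration. We shall twice use the inequality
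\begin{equation}\label{eq:prod}
\Big|\prod_ka_k-\prod_kb_k\Big|\leq\sum_k|a_k-b_k|,\qquad a_k,b_k\in\mathbb C,\quad |a_k|,|b_k|\leq1.
\end{equation}

\begin{prop}\label{prop:rep}
The only family of characteristic functions solving \eqref{eq:cauchy} is
$$
\phi(t,\xi)=\E\prod_{k=1}^{\cY_t}\phi_0(e^{z_{k,t}}\xi),\quad t\geq0,\quad\xi\in\R.
$$
\end{prop}

\begin{proof}
Problem \eqref{eq:cauchy} is equivalent to the integral equation
$$
\phi(t,\xi)=e^{-t}\phi_0(\xi)+\int_0^te^{-s}\,\E\prod_{j=1}^N\phi(t-s,A_j\xi)\dd s.
$$
The proposed function is a mixture of characteristic functions, and conditioning on the first split shows that it satisfies this equation. By \eqref{eq:prod} and induction on $n$, two solutions differ at $(t,\xi)$ by at most $2(Nt)^n/n!$ for every $n\geq0$. Hence they coincide.
\end{proof}

\subsection{Masses and martingales}
Give the $k$th particle the \emph{mass}
$$
y_{k,t}:=e^{\gamma z_{k,t}-\Phi(\gamma)t},\qquad\text{and put}\qquad\cZ_t(f):=\sum_{k=1}^{\cY_t}f(y_{k,t}).
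$$
Between splits a mass obeys $\dot y=-\Phi(\gamma)y$. When a mass $y$ splits, $\cZ_t(f)$ jumps by
$$
\Delta f(y,\A):=\sum_{j=1}^Nf(yA_j^\gamma)-f(y).
$$
We may start this Markov process from any finite list $\y$ of positive masses, and then write $\P_\y$ and $\E_\y$. The initial particles generate independent copies of the original system, with all masses multiplied by that of the ancestor. The symbols $\P$ and $\E$ refer to one initial particle of mass $1$.

A given particle of generation $n$ is alive at time $t$ with probability $e^{-t}t^n/n!$, independently of its position. Therefore
\begin{equation}\label{eq:moment}
\E\sum_{k=1}^{\cY_t}e^{sz_{k,t}}=\sum_{n\geq0}(1+\Phi(s))^ne^{-t}\frac{t^n}{n!}=e^{\Phi(s)t},\quad0\leq s<s_\infty.
\end{equation}
Let $f\in C^1(0,\infty)$ be such that $|f(y)|+|yf'(y)|$ is bounded by a multiple of $1+y^\beta$ for some $0\leq\beta<s_\infty/\gamma$, and set
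$$
\cG f(y):=\E\Delta f(y,\A)-\Phi(\gamma)yf'(y).
$$
Dynkin's formula says that, for $\lambda\geq0$, the process
\begin{equation}\label{eq:dynkin}
e^{-\lambda t}\cZ_t(f)-\int_0^te^{-\lambda s}\cZ_s(\cG f-\lambda f)\dd s,\quad t\geq0,
\end{equation}
is a martingale of locally finite variation under every $\P_\y$. Indeed, since each particle splits at rate $1$, this process equals $\cZ_0(f)$ plus the compensated sum of the jumps $e^{-\lambda s}\Delta f$. By \eqref{eq:moment}, the sum of the absolute values of these jumps over a bounded time interval has finite mean.

\section{The Biggins martingale via its Laplace transform}\label{sec:mart}

We first record what the boundary case means for $\cG$. The $A_j$ are not all a.s.~equal to $1$, because $(N-1)/s$ has no unique minimizer. Thus $\Phi''>0$ on $(0,s_\infty)$. Also $N\geq2$, since otherwise $\Phi(0)=0$ and $\mu$ would be strictly increasing. For $0\leq\theta<s_\infty/\gamma-1$ we have
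$$
\cG y^{1+\theta}=\kappa(\theta)y^{1+\theta},\qquad\text{where}\quad\kappa(\theta):=\Phi((1+\theta)\gamma)-(1+\theta)\Phi(\gamma).
$$
The function $\kappa$ is strictly convex, $\kappa(0)=0$, and $\kappa'(0)=\gamma^2\mu'(\gamma)=0$. So it is strictly increasing, and
\begin{equation}\label{eq:kappa}
\kappa(\theta)\sim\sigma^2\theta^2/2\quad\text{as }\theta\downarrow0,\qquad\text{where}\quad\sigma^2:=\gamma^2\Phi''(\gamma)>0.
\end{equation}
Moreover, $\cG y=0$ and $\cG(y\log y)=\kappa'(0)y=0$. By \eqref{eq:dynkin},
\begin{equation}\label{eq:WD}
W_t:=\sum_{k=1}^{\cY_t}y_{k,t}\qquad\text{and}\qquad D_t:=-\sum_{k=1}^{\cY_t}y_{k,t}\log y_{k,t}
\end{equation}
are martingales. They are the \emph{Biggins martingale} and the \emph{derivative martingale}.

\begin{prop}\label{prop:main}
The following hold as $t\to\infty$.
\begin{itemize}
\item[(i)] $D_t$ converges a.s.~to a limit $D_\infty\in(0,\infty)$ that satisfies \eqref{eq:fixed}, and
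$$
\sqrt t\,W_t\toP L:=\sqrt{\frac2{\pi\sigma^2}}\,D_\infty.
$$
\item[(ii)] $\sqrt t\,\max_{k\leq\cY_t}y_{k,t}\toP0$.
\end{itemize}
\end{prop}

\begin{rem}
The formula displayed for the derivative martingale in the arXiv version of \cite{BBM} equals $-D_t/\gamma$. The positive variable used in the proof there comes from applying \cite{AS} to the positions $-\log y_{k,t}$, and it is our $D_\infty$.
\end{rem}

Fix $q\in(1,\sqrt2]$ with $\gamma q^3<s_\infty$, and put $p:=q^2\in(1,2]$ and $\theta_0:=(q-1)/2$. For $0<\theta\leq\theta_0$ consider the difference quotient
$$
f_\theta(y):=\frac{y-y^{1+\theta}}{\theta},\qquad\text{which satisfies}\qquad\cG f_\theta-\kappa(\theta)f_\theta=-\frac{\kappa(\theta)}\theta\,y.
$$
Taking $\lambda=\kappa(\theta)$ in \eqref{eq:dynkin} gives the martingale
\begin{equation}\label{eq:M}
M_t^\theta:=e^{-\kappa(\theta)t}\cZ_t(f_\theta)+\frac{\kappa(\theta)}\theta\int_0^te^{-\kappa(\theta)s}W_s\dd s.
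\end{equation}
We complete the family by $f_0(y):=-y\log y$ and $M_t^0:=D_t$. As $\theta\downarrow0$ we have $f_\theta\to f_0$ and $\kappa(\theta)/\theta\to0$, so that
\begin{equation}\label{eq:lim_theta}
\lim_{\theta\downarrow0}M_t^\theta=D_t\quad\text{a.s.~for each }t\geq0.
\end{equation}
On the other hand, the nonnegative martingale $W$ has a.s.~bounded paths and a finite limit $W_\infty$. Since $|\cZ_t(f_\theta)|\leq(W_t+W_t^{1+\theta})/\theta$, it follows that
\begin{equation}\label{eq:lim_t}
\lim_{t\to\infty}M_t^\theta=I_\theta:=\frac{\kappa(\theta)}\theta\int_0^\infty e^{-\kappa(\theta)s}W_s\dd s\quad\text{a.s.~for each }\theta\in(0,\theta_0].
\end{equation}

Two lemmas precede the proof of Proposition \ref{prop:main}. The first will let us interchange the limits \eqref{eq:lim_theta} and \eqref{eq:lim_t}, and the second recovers $W_t$ from $I_\theta$. We have not met the martingales \eqref{eq:M} or this Tauberian route in earlier work, but several ingredients are borrowed. Moments of order $p$ close to $1$ are used in \cite{Big,KM}. Our stopping time plays the role of the barrier in \cite{BK04}, and restarting at a large fixed time is also the strategy of \cite{KM,BM}. Madaule \cite{Mad} obtained $D_\infty$ from additive martingales with a nearly critical parameter, on the side $\theta<0$. The second lemma combines Karamata's polynomial approximation \cite{Kar} with Jensen's inequality for Laplace transforms, which serves related purposes in \cite{BK96,BBM,BM}.

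\begin{lem}\label{lem:max}
There is a constant $K<\infty$ such that, for every initial list $\y$, every $\theta\in[0,\theta_0]$ and every $\eps\in(0,1]$,
$$
\P_\y\Big\{\sup_{t\geq0}|M_t^\theta-M_0^\theta|>\eps\Big\}\leq K\eps^{-p}\,W_0.
$$
\end{lem}

\begin{proof}
The constants $C$ below depend only on $\gamma$, $q$ and the law of $\A$.

Let $h(y):=y^q/(1+y^{q-1})$. Then $0\leq h(y)\leq\min(y,y^q)$, while $h(y)\sim y^q$ and $yh'(y)\sim qy^q$ as $y\downarrow0$. By dominated convergence,
$$
\lim_{y\downarrow0}y^{-q}\,\cG h(y)=\Phi(q\gamma)-q\Phi(\gamma)=\kappa(q-1)>0.
$$
Choose $a\in(0,1)$ such that $\cG h(y)\geq ay^q$ for $y\leq a$, and put $\tau:=\inf\{t\geq0:W_t>a\}$. Before time $\tau$ all masses are at most $a$. Optional stopping, applied to \eqref{eq:dynkin} with $f=h$, $\lambda=0$ and then to $W$, gives
\begin{equation}\label{eq:occupation}
a\,\E_\y\int_0^{t\wedge\tau}\cZ_s(y^q)\dd s\leq\E_\y\cZ_{t\wedge\tau}(h)\leq\E_\y W_{t\wedge\tau}=W_0,\quad t\geq0.
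\end{equation}

Next we bound the jumps of $M^\theta$. For all $y>0$ and $\theta\in[0,\theta_0]$,
$$
|f_\theta(y)|\leq y|\log y|\max(1,y^{\theta_0})\leq C(y^{1/q}+y^q),
$$
and hence $|f_\theta(y)|^p\leq C(y^q+y^{q^3})$. Since $\gamma q^3<s_\infty$, this implies
\begin{equation}\label{eq:jump}
\E|\Delta f_\theta(y,\A)|^p\leq Cy^q,\quad0<y\leq1.
\end{equation}

The Burkholder--Davis--Gundy inequality \cite[Theorem 26.12]{Kal} states that $\E\sup_t|M_t|^p\leq C_p\E[M]_\infty^{p/2}$ for every c\`adl\`ag martingale $M$ with $M_0=0$. If $M$ has locally finite variation, then $[M]$ is the sum of the squared jumps, so $[M]_\infty^{p/2}\leq\sum_s|M_s-M_{s-}|^p$ because $p\leq2$. The jumps of $M^\theta$ are $e^{-\kappa(\theta)s}\Delta f_\theta$, and each particle splits at rate $1$. The compensation formula, \eqref{eq:jump} and \eqref{eq:occupation} therefore yield
\begin{align*}
\E_\y\sup_{t\geq0}|M^\theta_{t\wedge\tau}-M_0^\theta|^p&\leq C\,\E_\y\sum_{0<s\leq\tau}|M_s^\theta-M_{s-}^\theta|^p\\
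&\leq C\,\E_\y\int_0^\tau\cZ_s(y^q)\dd s\leq CW_0.
\end{align*}
Finally, $\P_\y\{\tau<\infty\}\leq W_0/a$ by Doob's inequality. By Markov's inequality, the probability in the lemma is at most $W_0/a+C\eps^{-p}W_0$.
\end{proof}

\begin{lem}\label{lem:tauber}
Let $(W_t)_{t\geq0}$ be any nonnegative c\`adl\`ag $(\cF_t)$-martingale and let $L$ be a finite random variable. If
$$
\sqrt{\frac\lambda\pi}\int_0^\infty e^{-\lambda s}W_s\dd s\toP L\quad\text{as }\lambda\downarrow0,
$$
then $\sqrt t\,W_t\toP L$ as $t\to\infty$.
\end{lem}

\begin{proof}
For a function $\chi$ on $(0,\infty)$ put
$$
J_t(\chi):=\int_0^\infty\chi(s)\sqrt t\,W_{ts}\dd s,\qquad m(\chi):=\int_0^\infty\frac{\chi(s)}{\sqrt s}\dd s.
$$
The hypothesis with $\lambda=k/t$ says that
\begin{equation}\label{eq:J}
J_t(\chi)\toP m(\chi)L,\quad t\to\infty,
\end{equation}
for $\chi(s)=e^{-ks}$, $k\in\N$. Let $\chi$ be continuous with compact support in $(0,\infty)$, and let $\eps>0$. By the Weierstrass theorem there is a polynomial $P$ with $|\chi(s)-e^{-s}P(e^{-s})|\leq\eps e^{-s}$ for all $s>0$. Replacing $\chi$ by $e^{-s}P(e^{-s})$ changes the two sides of \eqref{eq:J} by at most $\eps J_t(e^{-s})$ and $\eps\sqrt\pi L$. Since $J_t(e^{-s})\toP\sqrt\pi L$, relation \eqref{eq:J} holds for $\chi$ as well.

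Set $R_t:=e^{-\sqrt tW_t}-e^{-L}$. We apply \eqref{eq:J} to continuous probability densities $\chi$ concentrated near $1$, for which $m(\chi)$ is as close to $1$ as we wish. If $\chi$ is supported to the right of $1$, then $\E[J_t(\chi)\,|\,\cF_t]=\sqrt t\,W_t$. By Jensen's inequality,
$$
e^{-\sqrt tW_t}\leq\E\big[e^{-J_t(\chi)}\,\big|\,\cF_t\big].
$$
The right-hand side tends to $e^{-m(\chi)L}$ in $L^1$, by bounded convergence and because $L$ is $\cF_\infty$-measurable. Letting $m(\chi)\to1$, we obtain $\E R_t^+\to0$, where $x^+:=\max(x,0)$.

If $\chi$ is supported to the left of $1$, we use Jensen's inequality first for the density $\chi$ and then for $W_{ts}=\E[W_t\,|\,\cF_{ts}]$:
$$
\E e^{-J_t(\chi)}\leq\int_0^1\chi(s)\,\E e^{-\sqrt tW_{ts}}\dd s\leq\E e^{-\sqrt tW_t}.
$$
Letting $t\to\infty$ and then $m(\chi)\to1$ gives $\liminf_{t\to\infty}\E R_t\geq0$. Thus $\E|R_t|=2\E R_t^+-\E R_t\to0$, which proves the lemma.
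\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
{\sc Part (i).} \emph{Step 1: $W_\infty=0$.} Start from one particle of mass $y\in(0,1)$. This multiplies $W$, and hence $I_\theta$, by $y$, and it gives $M_0^\theta=f_\theta(y)\leq1$. By \eqref{eq:lim_t} and Lemma \ref{lem:max} with $\eps=1$,
$$
\P\{yI_\theta>2\}\leq Ky,\quad0<\theta\leq\theta_0.
$$
As $\theta\downarrow0$, we have $\theta I_\theta=\int_0^\infty e^{-s}W_{s/\kappa(\theta)}\dd s\to W_\infty$ a.s., so $I_\theta\to\infty$ a.s.~on $\{W_\infty>0\}$. Hence $\P\{W_\infty>0\}\leq Ky$, and $y$ is arbitrary.

\smallskip
\emph{Step 2: interchanging the limits.} By \eqref{eq:M}, the increments of $M^\theta$ after time $s$ are $e^{-\kappa(\theta)s}\leq1$ times those of the same martingale for the system restarted at time $s$. The Markov property and Lemma \ref{lem:max} give, for all $\theta\in[0,\theta_0]$ and $\eps\in(0,1]$,
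\begin{equation}\label{eq:uniform}
\P\Big\{\sup_{t\geq s}|M_t^\theta-M_s^\theta|>\eps\Big\}\leq\delta_\eps(s):=\E\min(1,K\eps^{-p}W_s).
\end{equation}
By Step 1, $\delta_\eps(s)\to0$ as $s\to\infty$. The case $\theta=0$ shows that $D_t$ is a.s.~Cauchy as $t\to\infty$, so it has a finite limit $D_\infty$. Using \eqref{eq:uniform} for both $M^\theta$ and $M^0$, we get
$$
\P\{|I_\theta-D_\infty|>3\eps\}\leq2\delta_\eps(s)+\P\{|M_s^\theta-D_s|>\eps\}.
$$
Let $\theta\downarrow0$, using \eqref{eq:lim_theta}, and then $s\to\infty$. This proves $I_\theta\toP D_\infty$, and in particular $D_\infty\geq0$. Every small $\lambda>0$ equals $\kappa(\theta)$ for a unique $\theta\in(0,\theta_0]$, so \eqref{eq:kappa} gives
$$
\sqrt{\frac\lambda\pi}\int_0^\infty e^{-\lambda s}W_s\dd s=\frac{\theta}{\sqrt{\pi\kappa(\theta)}}\,I_\theta\toP\sqrt{\frac2{\pi\sigma^2}}\,D_\infty=L,\quad\lambda\downarrow0.
$$
Lemma \ref{lem:tauber} now yields $\sqrt t\,W_t\toP L$.

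\smallskip
\emph{Step 3: the fixed-point equation and positivity.} For the system started from $\y=(y_1,\ldots,y_n)$, Steps 1 and 2 imply
\begin{equation}\label{eq:additive}
D_t=\sum_{i=1}^ny_i\big(D_t^{(i)}-W_t^{(i)}\log y_i\big)\to\sum_{i=1}^ny_iD_\infty^{(i)}\quad\text{a.s.},
\end{equation}
where the superscripts mark independent copies of the original system. At its first split time $T$, the original system restarts from the masses $e^{-\Phi(\gamma)T}A_j^\gamma$, $j\leq N$. Since $e^{-T}$ is uniform on $(0,1)$, \eqref{eq:additive} gives \eqref{eq:fixed}.

Consequently, $r:=\P\{D_\infty=0\}$ satisfies $r=r^N$, so $r$ is $0$ or $1$. Fix $w\in(0,1/K)$ and start from $n$ particles of mass $w/n$, with $n$ so large that $D_0=w\log(n/w)>1$. By Lemma \ref{lem:max} with $\theta=0$ and $\eps=1$, the limit in \eqref{eq:additive} is positive with probability at least $1-Kw>0$. This excludes $r=1$.

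\medskip
\noindent{\sc Part (ii).} A particle of mass comparable to $t^{-1/2}$ would make $\sqrt t\,W_t$ fluctuate within one unit of time, which part (i) forbids. To make this precise, let $\ell(x):=\E e^{x(1-W_1)}$, $x\geq0$. Jensen's inequality gives $\ell\geq1=\ell(0)$. The variable $W_1$ is not a.s.~equal to $1$, for otherwise $W_n=1$ for all $n\in\N$, contrary to Step 1. So $\ell$ is strictly convex, and therefore strictly increasing.

Put $x_t^*:=\sqrt t\max_ky_{k,t}$. Given $\cF_t$, we have $W_{t+1}=\sum_ky_{k,t}W_1^{(k)}$ with independent copies $W_1^{(k)}$ of $W_1$. Hence
$$
\E e^{-\sqrt tW_{t+1}}=\E\Big[e^{-\sqrt tW_t}\prod_{k=1}^{\cY_t}\ell(\sqrt t\,y_{k,t})\Big]\geq\E\big[e^{-\sqrt tW_t}\ell(x_t^*)\big].
$$
By part (i), both $\E e^{-\sqrt tW_{t+1}}$ and $\E e^{-\sqrt tW_t}$ tend to $\E e^{-L}$. Thus the nonnegative variable $e^{-\sqrt tW_t}(\ell(x_t^*)-1)$ tends to $0$ in mean. Its first factor converges in probability to $e^{-L}>0$. It follows that $\ell(x_t^*)\toP1$, that is, $x_t^*\toP0$.
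\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

What remains is the usual limit argument for weighted sums, which is also the last step in \cite{BBM}. Fix $\xi\in\R$ and put $x_{k,t}:=\sqrt t\,y_{k,t}$. Then $x_{k,t}^{1/\gamma}=t^{\frac1{2\gamma}}e^{-\mu(\gamma)t}e^{z_{k,t}}$, and Proposition \ref{prop:rep} reads
\begin{equation}\label{eq:final}
\phi\big(t,t^{\frac1{2\gamma}}e^{-\mu(\gamma)t}\xi\big)=\E\prod_{k=1}^{\cY_t}\phi_0\big(\xi x_{k,t}^{1/\gamma}\big).
\end{equation}
By \eqref{eq:expansion},
$$
\omega(u):=\sup_{0<x\leq u}\frac{|\phi_0(\xi x^{1/\gamma})-\widehat g_\gamma(\xi x^{1/\gamma})|}{x}\to0,\quad u\downarrow0.
$$
In each of the four cases defining $\widehat g_\gamma$, there is $b\in\mathbb C$ such that $\widehat g_\gamma(\xi x^{1/\gamma})=e^{bx}$ for all $x>0$. Since $\sum_kx_{k,t}=\sqrt t\,W_t$, inequality \eqref{eq:prod} and Proposition \ref{prop:main} give
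$$
\Big|\prod_{k=1}^{\cY_t}\phi_0\big(\xi x_{k,t}^{1/\gamma}\big)-\widehat g_\gamma\big(\xi(\sqrt t\,W_t)^{1/\gamma}\big)\Big|\leq\sqrt t\,W_t\;\omega\big(\max_kx_{k,t}\big)\toP0.
$$
So the product in \eqref{eq:final} converges in probability to $\widehat g_\gamma(\xi L^{1/\gamma})=\widehat g_\gamma(\xi c_\gamma D_\infty^{1/\gamma})$. Its modulus is at most $1$, and therefore its expectation tends to $w_\infty(\xi)$.

The function $w_\infty$ is the characteristic function of $c_\gamma D_\infty^{1/\gamma}S$, where $S$ is independent of $D_\infty$ and has characteristic function $\widehat g_\gamma$. We take $\rho_\infty$ to be the law of this product. The assertions about $D_\infty$ are contained in Proposition \ref{prop:main}(i). \qed

\end{document}
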